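\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Identifiability of Tree-Child Networks Among All Phylogenetic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Identifiability theorems for phylogenetic networks usually assume that the true network belongs to the class being searched. We prove two theorems that need no such assumption. Let $N$ be any binary network with generic parameters under the JC, K2P, or K3P model. If a tree-child network $N'$ of any level produces the same distribution, then $N$ equals $N'$ up to triangles and two kinds of undetectable substructure, and the numerical parameters agree. Under the JC model we remove the genericity assumption for a class of networks $N'$ that contains the normal networks with an outgroup and the triangle-free level-1 networks.
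\end{abstract}
\maketitle

\section{Introduction}

A phylogenetic network can be recovered from sequence data only if no other network gives the same distribution of site patterns. Most identifiability theorems prove less than this. They show that two members of a fixed class can be told apart, so they apply only when the true history is already known to lie in that class.

In \cite{GL}, Gross and Long proved generic identifiability for Jukes--Cantor (JC) networks with one cycle of length at least four. Hollering and Sullivant \cite{HS} used algebraic matroids to extend this to the Kimura 2-parameter (K2P) and 3-parameter (K3P) models. Triangle-free level-1 networks with a fixed number of reticulations were treated in \cite{Gross}, and their dimensions were computed in \cite{GKM}. Englander et al.\ \cite{Eng} reached triangle-free, strongly tree-child networks of level 2 under JC. For the Kimura models, some level-2 cases appear in \cite{Ard}. Certain galled networks of higher level are identifiable from quartet concordance factors \cite{AABR}.

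The closest work to this paper is by Brits, Holtgrefe, van Iersel, and Martin \cite{Brits}. They removed the genericity assumption at level 1. They also proved that under JC the only networks which can imitate a \emph{tree} are trees with 2-blobs inserted.

Our goal is to prove statements of this last kind with the tree replaced by a network of arbitrary level. Theorem \ref{thm:main} covers all three models and every tree-child network $N'$. It says that if $N'$ exactly fits the distribution of an arbitrary network $N$ with generic parameters, then $N$ is an \emph{expansion} of $N'$ and the numerical parameters agree. For triangle-free $N'$ every expansion has the same variety as $N'$, so this conclusion cannot be improved. Theorem \ref{thm:full} gives the same conclusion under JC at \emph{every} stochastic parameter value, for a class of networks $N'$ that includes the normal networks with an outgroup.

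We give the background and define expansions in Section \ref{sec:prelim}. Our method is to add leaves one at a time, and Section \ref{sec:attach} describes how a new leaf changes the distribution. In Section \ref{sec:indep} we show that the different ways of attaching a leaf are linearly independent. We prove the two theorems in Sections \ref{sec:generic} and \ref{sec:full}. No computer calculation is used.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation for networks and their models, and then describe the modifications of a network that appear in our theorems.

\subsection{Phylogenetic Networks}

A \emph{network} on a set $X$ of at least two leaves is a rooted acyclic digraph of maximum degree three whose sinks are the elements of $X$, each of degree one. We require that the root is the only vertex lying on every path from the root to $X$. Parallel edges and vertices of degree two are allowed. A \emph{reticulation} is a vertex of in-degree two, and the other vertices of degree three are \emph{tree vertices}. Edges entering reticulations are \emph{reticulation edges}, and the others are \emph{tree edges}. A \emph{blob} is a maximal 2-edge-connected subgraph, possibly a single vertex.

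The models depend only on the \emph{semi-directed} network, obtained by forgetting the directions of the tree edges and suppressing the vertices of degree two. We identify networks with the same semi-directed network.

A \emph{switching} deletes one incoming edge at each reticulation and leaves a spanning tree. For $A\subseteq X$, the \emph{restriction} $N|_A$ consists of the ancestors of $A$ at or below the lowest vertex common to all paths from the root to $A$. Every edge of a network lies on the path between two leaves in some switching. A network \emph{displays} the networks obtained from it by deleting incoming edges at some of the reticulations, one at each, and restricting to the leaves.

\begin{defn}
A semi-directed network is \emph{tree-child} if no vertex is the tail of two reticulation edges and no reticulation is the tail of a reticulation edge.
\end{defn}

These networks are called strongly tree-child in \cite{Eng}. They include all rooted tree-child networks with an outgroup. The tree edges of such a network form a forest. One component of the forest has no reticulation and at least two leaves, and we direct the network away from one of these leaves, $\rho$. Every other component has one reticulation and at least one leaf. Every tree edge leads down to a leaf along tree edges.

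A \emph{triangle} in a tree-child network consists of a reticulation and its parents $u,v$, which are joined by a tree edge called the \emph{inner edge}. The three edges leaving the triangle are tree edges, called its \emph{legs}.

\begin{lemma}\label{lem:order}
A tree-child network can be built from a single edge by adding one leaf at a time, so that each stage is a restriction of the network and each step has one of the following types.
\begin{itemize}
\item[(T)] The leaf is attached to a point of a tree edge that is not an inner edge.
\item[($\Delta$)] The leaf is attached through a new reticulation to two points of one tree edge that is not an inner edge.
\item[(R)] The leaf is attached through a new reticulation to points of two different tree edges.
\end{itemize}
\end{lemma}

\begin{proof}
Say that a component precedes another if it contains a parent of the other's reticulation. Sort the components by the length of the longest chain preceding them. Break ties by the distance in the forest between the two parents, smallest first. List the leaves component by component.

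The first leaf of a component with a reticulation is attached to tree edges of components that are already complete. Both parents cannot lie on the inner edge of an earlier triangle, by the tie-breaking rule. The remaining leaves are attached inside their own component, which does not yet contain the tail of any reticulation edge.
\end{proof}

\subsection{Group-Based Network Models in Fourier Coordinates}

Let $G=\zz_2\times\zz_2$. For $g\ne0$ we write $g',g''$ for the two elements outside $\{0,g\}$. Each edge $e$ has a \emph{weight} $\theta_e:G\to\cc$ with $\theta_e(0)=1$. The three other values are free in K3P, two specified ones are equal in K2P, and all are equal in JC. So each edge has $d=3$, $2$, or $1$ parameters. We identify a JC weight with its value on $G\setminus\{0\}$.

A \emph{flow} $\phi$ labels the edges by elements of $G$ so that the labels sum to zero at each non-leaf vertex and at least one edge entering each reticulation is labelled $0$. The \emph{tensor} of $N$ is
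\begin{equation}\label{eq:q}
q_N(\theta)(g_1,\dots,g_n)=\sum_\phi\prod_e\theta_e(\phi(e)),
\end{equation}
where the sum is over flows with the label $g_i$ at leaf $i$. This is the usual Fourier parameterization of the mixture of displayed trees \cite{GL,HS}. For $k\ne0$, the number $\theta_e(k)$ is an eigenvalue of the transition matrix on $e$, multiplied by the inheritance probability if $e$ is a reticulation edge. At a reticulation that carries no flow, the two inheritance probabilities sum to one. Putting $g_i=0$ for $i\notin A$ gives the tensor of $N|_A$. We write $V_N$ for the Zariski closure of the image of $q_N$.

Parameters are \emph{stochastic} if they come from continuous-time processes with positive rates and edge lengths, and from inheritance probabilities in $(0,1)$. Complex parameters on a tree-child network are \emph{nondegenerate} if all weights are nowhere zero and
\[
\delta(j+g)\ne\delta(j)\delta(g)\qquad\text{for all distinct nonzero } j,g,
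\]
whenever $\delta$ is the product of the weights on a path of tree edges between two tree vertices. Stochastic parameters are nondegenerate, since they satisfy $\delta(j+g)>\delta(j)\delta(g)$.

We will often specialize parameters. A polynomial identity or an upper bound on a rank that holds generically in one of the three models holds for all JC parameters. It also passes to displayed networks, because the JC weight $0$ deletes an edge. Conversely, as in \cite{HS}, a lower bound on a rank can be certified at a single point.

\subsection{Expansions}

A \emph{piece} of a network is a set of non-leaf vertices. Summing over the flows in a piece gives a tensor indexed by the labels on its boundary edges. We need three kinds of pieces.
\begin{itemize}
\item A \emph{two-terminal piece} becomes a two-leaf network when its boundary edges are made pendant. It may be empty. Its tensor is that of a single edge.
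\item A \emph{merger} has boundary edges $1$ and $2$ and an outgoing boundary edge. In every switching, the outgoing edge is joined inside the piece to exactly one of $1,2$. Its tensor is that of a single reticulation.
\item A \emph{three-terminal blob} is a 2-edge-connected piece with a cycle that becomes a three-leaf network when its boundary edges are made pendant.
\end{itemize}

\begin{ex}
Two parallel edges form a two-terminal piece. If two lineages each split in two, and three reticulations recombine the four branches into one, the result is a merger. Structures like these are known to be undetectable \cite{PS,Sul}.
\end{ex}

\begin{defn}
A network $N$ is an \emph{expansion} of a tree-child network $H$ if it is obtained by replacing each triangle of $H$ by a three-terminal blob, each other reticulation and its incoming edges by a merger, and each tree edge that is not an inner edge by a two-terminal piece.
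\end{defn}

We always make mergers as small as possible, so that no bridge of a merger cuts off a two-terminal piece at the outgoing edge.

Contract the triangles of $H$ and absorb the weight of each edge into one of its ends. Then parameters on $H$, and parameters on an expansion of $H$, both assign a tensor to each vertex. A \emph{gauge change} chooses for each edge a function $\gamma:G\to\cc^*$ with $\gamma(0)=1$, and multiplies the tensor at one end by $\gamma$ and the tensor at the other end by $1/\gamma$. Two sets of parameters \emph{agree} if they differ by a gauge change.

A gauge change that fixes the tensor of a tree vertex uses the same character of $G$ on all three edges. So for triangle-free $H$ and positive weights, agreement has a simple meaning. Each tree edge that does not leave a reticulation has the same weight in both networks. So does each two-edge path from a parent of a reticulation to its child. Only these quantities occur in \eqref{eq:q}.

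\section{Attaching a Leaf to a Network}\label{sec:attach}

In this section we express the effect of a new leaf as a sum over the places where it is attached. We then collect some facts about small displayed networks.

\subsection{Exits and Operators}

Let $y\notin A$. An \emph{exit} of $y$ is a vertex of $N|_A$ adjacent to the rest of $N|_{A\cup y}$. Every exit has degree two in $N|_A$. For a vertex $z$ of degree two or a tree vertex, let $F_z^g$ be the tensor of $N|_A$ computed with the labels at $z$ summing to $g$ instead of $0$. We say that $g$ is \emph{inserted} at $z$. Every switching of $N|_A$ is connected, so a flow with the label $g\neq0$ at $y$ uses exactly one exit. Therefore
\begin{equation}\label{eq:exit}
q_{N|_{A\cup y}}(\,\cdot\,,g)=\sum_{z\text{ an exit}}\mu_z^gF_z^g .
\end{equation}
The coefficient $\mu_z^g$ depends only on weights outside $N|_A$, and it is proportional to the weight of the edge leaving $N|_A$ at $z$. Hence \emph{the coefficients $\mu_z$ can be rescaled independently}. We omit the superscript $g$ when it is clear.

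An \emph{operator of degree $g$} is a linear map of $\cc^G$ of the form $e_k\mapsto X(k)e_{k+g}$. Let $S_g$ be the one with all entries $1$. Reading the labels from one leaf to the other, the tensor of a two-leaf network is a diagonal operator. Inserting $g$ at $z$ gives an operator of degree $g$. We multiply it on the left by the inverse of the diagonal operator and call the result $X_z^g$.

If $z$ is a cut vertex and $\gamma$ is the weight of the part before $z$, then $X_z^g$ equals
\[
P_z^g=\gamma^{-1}S_g\gamma,\qquad P_z^g(k)=\gamma(k)/\gamma(k+g).
\]
We call such an operator a \emph{point}. The three lines $\cc P_z^g$ determine $\gamma$ up to a character. Insertions in different blobs compose in the order in which they occur. A gauge change conjugates all the operators by one diagonal matrix, so we may assume that any one point is $S_g$.

For a diagonal operator $R$ and operators $X,Y$ of degree $g\ne0$, define
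\[
\ell(R)=\tfrac12\big(R(0)+R(g)-R(g')-R(g'')\big),\qquad \ip XY=\ell(XY).
\]
This form is symmetric and invariant under gauge changes. We call $X$ \emph{null} if $\ip XX=X(0)X(g)-X(g')X(g'')$ is zero, which means that $X^2$ is scalar. Points are null. If $\delta$ is the weight between two points $P$ and $Q$, then
\begin{equation}\label{eq:pair}
\ip{P^g}{Q^g}=\frac{(\delta(g)\delta(g')-\delta(g''))(\delta(g)\delta(g'')-\delta(g'))}{2\delta(g)\delta(g')\delta(g'')},
\end{equation}
which is nonzero for nondegenerate $\delta$. We write $[X,Y]=XY-YX$ and $\{X,Y\}=XY+YX$.

\begin{lemma}\label{lem:comm}
Let $j,g$ be distinct and nonzero.
\begin{enumerate}
\item If $X$ has degree $g$ and $Y$ has degree $j$, then $J=[X,Y]$ satisfies
\[
J(0)J(j+g)-J(j)J(g)=\ip XX\ip YY.
\]
If $Y$ is null, then it anticommutes with $J$, and likewise for $X$.
\item Let $P,Q$ be points with a nondegenerate weight between them. Then $J^{j,g}=[P^g,Q^j]$ is invertible. Up to scalars, $Q^j$ is the only operator of degree $j$ that anticommutes with $J^{j,g}$ for both choices of $g$. The corresponding statement holds for $P^g$.
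\end{enumerate}
\end{lemma}

\begin{proof}
The identity in (1) follows by expanding $J(k)=Y(k)X(k+j)-X(k)Y(k+g)$. The rest of (1) follows from $\{Y,[X,Y]\}=[X,Y^2]$.

For (2), take $Q^j=S_j$. Each entry of $J^{j,g}$ is a nonzero multiple of $\delta(j+g)-\delta(j)\delta(g)$. If $Y$ anticommutes with both operators, then the diagonal operator $YQ^j$ commutes with invertible operators of two different nonzero degrees. It is therefore scalar.
\end{proof}

\subsection{Displayed Cycles}

For a three-leaf JC network, let $r_{12},r_{13},r_{23}$ be the coordinates with two nonzero labels and $\tau$ the coordinate with three. If $C$ is the operator of leaf $3$ on the network spanned by $1$ and $2$, then
\begin{equation}\label{eq:tri}
r_{12}^2\ip CC=r_{12}r_{13}r_{23}-\tau^2.
\end{equation}
The right side is symmetric in the three leaves.

\begin{lemma}\label{lem:cut}
Let $Z$ be a nonempty set of vertices of degree two in a two-leaf network. If $\sum_{z\in Z}\mu_zX_z$ is null for generic JC parameters and generic $\mu_z$, then $Z$ consists of a single cut vertex.
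\end{lemma}

\begin{proof}
Suppose $z,z'\in Z$ are distinct. Pass to a switching whose path between the leaves contains $z$. Since $z$ has degree two, $z'$ is joined to this path at a different vertex, and \eqref{eq:pair} gives a contradiction. So $Z=\{z\}$.

Suppose that the path avoids $z$ in some switching. Then there are two switchings that differ at one reticulation, with $z$ on one path and not on the other. Together with a leaf attached at $z$, they form a triangle. By the first paragraph, applied to the leaf below its reticulation, \eqref{eq:tri} is nonzero for a triangle. So $z$ is on the path in every switching.

Let $D$ consist of a child $x$ of $z$ and its descendants. Then $D$ contains only one leaf, since otherwise it contains a path that avoids $z$. If an edge other than $zx$ entered $D$, then in some switching neither leaf would reach the root through $zx$, and the path would again avoid $z$. So $zx$ is a bridge and $z$ is a cut vertex.
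\end{proof}

By a \emph{4-cycle} we mean a four-leaf network consisting of one cycle of length four. Its \emph{hybrid} is the leaf below the reticulation. The first step of the next proof is known (see \cite{RBXA}), and we include it for completeness.

\begin{lemma}\label{lem:four}
Let $M$ be a four-leaf network in which no bridge separates two leaves from the other two. Let $S$ be a set of leaves such that every reticulation has a descendant in $S$. Then each quartet tree displayed by $M$ is displayed by a 4-cycle that $M$ displays and whose hybrid is in $S$.
\end{lemma}

\begin{proof}
We first show, by induction on the number of reticulations, that a network displaying only $\rho b|ac$ has a bridge inducing this split. This is clear for trees. It is also clear when a lowest reticulation has two or more leaves below it. Otherwise a lowest reticulation has one leaf below it, say $c$. Deleting either incoming edge gives a network with such a bridge. These two bridges separate $a$ from $\rho$ and $b$ in the restriction to $\{\rho,a,b\}$. All exits of $c$ lie on the $a$ side of the one farther from $a$, so that one is the required bridge. Hence $M$ displays at least two quartets.

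Call a change of switching at one reticulation $h$ \emph{active} if a leaf of $S$ lies below $h$ in that switching. Every change is a composition of active changes, by induction upward from the leaves. Indeed, we can first change reticulations below $h$ so that the switching contains a path from $h$ to $S$, then change $h$, and then undo the first changes.

Starting from the given quartet, some active change is therefore the first to alter the quartet. This is possible only when exactly one leaf lies below $h$. That leaf is in $S$, and the two switchings together form the required 4-cycle.
\end{proof}

\begin{lemma}\label{lem:merger}
Let $z$ be a vertex of degree two in a merger. The merger displays a single reticulation with $z$ joined to one of its incoming edges. Moreover, some switching joins $z$ and the outgoing edge to different members of $\{1,2\}$.
\end{lemma}

\begin{proof}
Join the edges $1$ and $2$ to two points of an edge between new leaves $\rho$ and $a$. End the outgoing edge in a leaf $b$, and attach a leaf $c$ at $z$. The result is a network. If one of the edges $1,2$ points out of the merger, we direct the new edge away from it.

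This network displays $bc|\rho a$, and it has no bridge inducing that split because the merger is as small as possible. By Lemma \ref{lem:four} it displays a 4-cycle that displays $bc|\rho a$ and has hybrid $\rho$, $a$, or $b$. The hybrid is $b$, since $\rho$ and $a$ lie below the same reticulations. So $c$ is attached to a reticulation edge of the 4-cycle, and both claims follow.
\end{proof}

\section{Linear Independence of Attachments}\label{sec:indep}

In this section $H$ is a tree-child network and $g\ne0$. We show that the places where $g$ can be inserted in $H$ satisfy only the obvious linear relations.

A \emph{cell} is a tree edge or a triangle. For a tree edge $e$, let $E_e$ be the 4-dimensional space of operators of degree $g$ on $e$. For a triangle $\Delta$, let $E_\Delta$ be the 16-dimensional space of functions of three leg labels that sum to $g$. Substituting an element of one of these spaces for its cell in \eqref{eq:q} gives a function of the leaf labels, which we call its \emph{evaluation}.

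There are two obvious kinds of relations. For a tree vertex $x$, each tree edge at $x$ has a point that evaluates to $F_x$. For a leg or inner edge $e$ of $\Delta$, there is a natural map $E_e\to E_\Delta$. Let $W(H)$ be the direct sum of the cell spaces modulo these identifications.

\begin{prop}\label{prop:indep}
The following hold for generic JC parameters.
\begin{enumerate}
\item The four edge spaces of a triangle $\Delta$ span a 14-dimensional subspace of $E_\Delta$. That is, their only relations are the identifications at the two ends of the inner edge.
\item Evaluation is injective on $W(H)$.
\end{enumerate}
\end{prop}

The tree edges still form a forest when the triangles are contracted. So by (1), $W(H)$ has a basis such that every cell space is spanned by a subset of it. If neither of two cell spaces contains the other, they meet in zero, in a line $\cc F_x$, or in the space of a common leg.

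\begin{proof}
First, operators of any one degree on a single tree edge $e$ evaluate injectively. To see this, let $a$ be a leaf reached from $e$ along tree edges. If $a$ and $\rho$ have the labels $k$ and $l$ and the other leaves have $0$, then the two ends of $e$ have the labels $k$ and $l$.

\emph{The kernel of marginalization.} Suppose $H$ is obtained from $H_0$ by attaching a leaf $b$ through a reticulation $h$ with parents $u,v$. Let $f$ be the pendant edge of $b$, and let $\alpha,\alpha'$ be the weights of the paths from $b$ to $u$ and to $v$. \emph{Slice $j$} of a function is its restriction to the label $j$ at $b$. Taking slice $0$ defines a map $\pi:W(H)\to W(H_0)$.

Define $W^\circ$ like $W(H)$, but omit the triangle containing $h$ if there is one. For an operator $D$, let $D_u$ be $D$ placed on one side of $u$ minus $D$ placed on the other side. It vanishes exactly when $D$ is a multiple of $P_u$. Subdividing an edge at $u$ adds just these three dimensions. So, given (1) for the triangles of $H_0$, the kernel of $\pi$ on $W^\circ$ consists of the elements
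\[
\omega=\eta-\eta_0(\alpha F_u+\alpha'F_v)+D_u+D'_v,\qquad \eta=(\eta_j)_{j\in G}\in E_f .
\]
Let $X_{uv}$ denote the tensor of $H_0$ with $g$ inserted at $u$ and $j$ inserted at $v$. Rescaling the $\eta_j$ suitably, slice $j\ne0$ of $\omega$ is
\begin{equation}\label{eq:slice}
\begin{split}
&\eta_j\big(\alpha F_u^{j+g}+\alpha'F_v^{j+g}\big)+\alpha[D,P_u^j]+\alpha'[D',P_v^j]\\
&\qquad-\eta_0\big(\alpha^2F_u^{j+g}+\alpha'^2F_v^{j+g}+\alpha\alpha'(X_{uv}+X_{vu})\big).
\end{split}
\end{equation}
Here $F^0$ is the tensor of $H_0$, and each commutator is evaluated on the edge of $H_0$ containing its point.

\emph{If slice $g$ of $\omega$ vanishes, then $\eta_0=0$.} Choose two leaves of $H_0$ and a switching whose path between them contains $u$. Marginalize \eqref{eq:slice} to these two leaves, divide by the marginal tensor of $H_0$, and apply $\ell$. The terms $F^0$ become constant and give zero.

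Each commutator is diagonal, with entries satisfying $t(k+g)=-t(k)$. Let $p$ be the fraction of the marginal weight carried by paths through its edge. By JC symmetry, $p$ is the same for all nonzero labels. The commutator becomes $t(0)$ at $k=0$ and $(1-p)t(0)+pt(k)$ at $k\ne0$, so it also gives zero.

Finally, $X_{uv}=X_{vu}$ gives a nonzero value. In the chosen switching $v$ is joined to the path at a vertex other than $u$, so \eqref{eq:pair} applies. Hence $\eta_0=0$.

\emph{Proof of (1).} Let $H_0$ be a single edge. A relation among the four edge spaces is an element $\omega$ with zero evaluation, so $\eta_0=0$. Absorb $\alpha$ and $\alpha'$ into $D$ and $D'$. It suffices to show that the resulting linear system has only the trivial solution at $\alpha=0$, $\alpha'=1$.

Take $P_v^j=S_j$ and $P_u^j=\delta^{-1}S_j\delta$, where $\delta$ is the JC weight with value $\xi$. Write the operator at $u$ as $\delta^{-1}D\delta$. The equations are
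\[
\eta_j+\big(D(k+j)-D(k)\big)\frac{\delta(k)}{\delta(k+j+g)}+D'(k+j)-D'(k)=0\qquad(j\ne0).
\]
For $j=g'$, add the equations at $k$ and $k+j$. This gives
\[
2\eta_{g'}=(D(0)-D(g'))(1/\xi-1)=(D(g)-D(g''))(1-\xi),
\]
and the same holds with $g'$ and $g''$ exchanged. Hence $D(g')=D(g'')$, and we may subtract a constant to make both zero. Then $D(0)=\xi D(g)$ and $\eta_{g'}=\eta_{g''}$.

The equation for $(j,k)=(g',0)$ and the one for $(g'',g)$ now give $D'(0)=D'(g)$. The equations for $j=g$ then give $\eta_g=0$ and $D(0)=D(g)$. So $D=0$. It follows that $\eta=0$ and $D'$ is constant, that is, $\omega=0$.

\emph{Proof of (2).} We use induction along Lemma \ref{lem:order}. An element with zero evaluation lies in $\ker\pi$ by the induction hypothesis.

In a step of type ($\Delta$), $\ker\pi$ lies in the space of the new triangle. Each slice of such an element is an operator on one edge of $H_0$, so evaluation is injective there. In a step of type (T) with new vertex $u$, the kernel consists of the elements $\eta+D_u$ with $\eta_0=0$. Taking $P_u^j=S_j$, slice $j$ has entries $\eta_j+D(k+j)-D(k)$. If these vanish, then $\eta=0$ and $D$ is constant.

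In a step of type (R) we have $\eta_0=0$. Fix $j\in\{g',g''\}$. In \eqref{eq:slice}, the operator
\[
V=\eta_jP_u^{j+g}+[D,P_u^j]
\]
on the edge containing $u$ is cancelled by an operator on a different edge. By induction, $V$ is zero or a multiple of the point at a common end $x$ of the two edges. Take $P_u^j=S_j$. Then $V(0)+V(j)=V(g)+V(j+g)=2\eta_j$. For the point $x$, the two sums are $1/\xi+1$ and $1+\xi$ with $\xi\ne\pm1$. So $V=0$. Thus $\eta_j=0$, and $D$ is invariant under both $g'$ and $g''$, so $D_u=0$. In the same way $D'_v=0$. Slice $g$ then gives $\eta_g=0$.
\end{proof}

We also need to rule out insertions on reticulation edges. Keep the notation of the proof above. Let $L$ equal $F^0$ in slice $g$ and zero in the other slices. Let $M_u$ equal $F_u^{j+g}$ in the slices $j=g',g''$ and zero in the others. If $z$ subdivides the edge $uh$ and $uz$ has the JC weight $\xi$, then summing over the two choices at $h$ gives
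\begin{equation}\label{eq:ret}
F_z=\xi F_u+\alpha(1/\xi-\xi)L+\alpha(1-\xi)M_u .
\end{equation}

\begin{prop}\label{prop:ret}
Let $e$ be a reticulation edge of $H$, and let $\kappa_1,\kappa_2$ be cells, neither of which is a triangle containing $e$. For generic JC parameters and a generic point $z$ on $e$, we have $F_z\notin E_{\kappa_1}+E_{\kappa_2}$.
\end{prop}

\begin{proof}
Suppose otherwise, and let $e=uh$. Marginalize to the stage of Lemma \ref{lem:order} at which $h$ has just been added. Each $E_{\kappa_i}$ maps into a cell space of $W^\circ$, or into a line if $\kappa_i$ is not part of this stage. By \eqref{eq:ret}, the sum of the two images contains the 3-dimensional space $U$ spanned by $F_u$, $L$, and $M_u$. So the images are not both contained in lines.

The map $\pi$ is injective on every cell space of $W^\circ$ except $E_f$, and the kernel of slice $0$ on $U$ is spanned by $L$ and $M_u$. Also $U\cap E_f=\cc L$, since $F_u$ and $F_v$ are independent in $H_0$. Therefore no cell space meets $U$ in dimension two, and neither image is contained in a line.

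So $U$ lies in the sum of two cell spaces. Since $L\in E_f$, one of the cells is $f$. Write $M_u=\eta+Y$, with $\eta\in E_f$ and $Y$ in the other cell space. Slices $0$ and $g$ of $\eta+Y$ vanish, so $\eta_0=0$ by the previous proof. Then $\pi(Y)=0$, and hence $M_u\in E_f$. This is a contradiction.
\end{proof}

\begin{rmk}
Apart from the statements about inner edges, both propositions assert open conditions on the tensors of $H$ with its triangles contracted. Generic JC parameters on an expansion of $H$ give generic JC tensors, up to gauge. This is clear for two-terminal pieces and mergers. The JC tensors with three terminals form a 4-dimensional space, in which stars fill the hypersurface where \eqref{eq:tri} vanishes. A three-terminal blob displays a star, and by Lemma \ref{lem:cut} it is not confined to that hypersurface. So both propositions apply to expansions, and hence also to expansions with generic K2P or K3P parameters.
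\end{rmk}

\section{Generic Identifiability of Tree-Child Networks}\label{sec:generic}

In this section we prove our first main result. The parameters on $N'$ need not be generic, and $N$ and $N'$ may have different numbers of reticulations.

\begin{thm}\label{thm:main}
Let $N$ be any network and let $N'$ be a tree-child network on the same leaves. Under the JC, K2P, or K3P model, the following holds for all parameters $\theta$ on $N$ outside a proper subvariety. If $q_N(\theta)=q_{N'}(\theta')$ for nondegenerate K3P parameters $\theta'$, then $N$ is an expansion of $N'$, and $\theta$ and $\theta'$ agree.
\end{thm}

\subsection{Attachments Inside a Triangle}

Even when $N'$ is triangle-free, the stages in Lemma \ref{lem:order} may contain triangles. The matching part of $N$ can then be any three-terminal blob. We show that this ambiguity disappears when a later leaf is attached to the inner edge.

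Label the legs of a triangle $\Delta$ by $\rho,a,b$. Let $b$ be below the reticulation, let $\rho$ be at $u$, and let $a$ be at $v$. Reading from $a$ to $\rho$, the tensor of $\Delta$ is given by the operators
\[
B^0=I,\qquad B^j=\alpha_jP_u^j+\alpha'_jP_v^j\quad(j\ne0).
\]
An element $R$ of $E_\Delta$ for each $g\ne0$ is a family of operators $R^{j,g}$, where $j$ is the label at $b$. Put $C^g=R^{0,g}$. An insertion at a point $w$ of the inner edge is
\[
(\mu F_w)^{0,g}=\mu_gP_w^g,\qquad(\mu F_w)^{j,g}=\mu_g\big(\alpha_jP_u^jP_w^g+\alpha_j'P_w^gP_v^j\big).
\]
Elements of the leg spaces $E_a$, $E_\rho$, $E_b$ have the forms $B^jE^g$, $E^gB^j$, $\eta_jB^{j+g}$ respectively. Given $B$, a \emph{presentation of $R$ on the leg $i$} is an expression $R=\mu F_w+E$, where $E\in E_i$ and $\mu F_w$ comes from nondegenerate parameters with the tensor $B$.

\begin{lemma}\label{lem:unique}
The data $B$ and $R$ determine $E$ in a presentation on the leg $i$. In particular, multiplying $R$ by $\lambda\ne0$ multiplies $E$ by $\lambda$.
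\end{lemma}

\begin{proof}
The legs $\rho$ and $a$ are symmetric, so first let $i=a$. Then
\begin{equation}\label{eq:J}
J^{j,g}:=R^{j,g}-B^jC^g=\mu_g\alpha_j'[P_w^g,P_v^j].
\end{equation}
By Lemma \ref{lem:comm}, this determines the lines $\cc P_w^g$ and $\cc P_v^j$. Since $\ip{B}{P_v}\ne0$, the operator $\alpha_j'P_v^j$ is the only multiple of $P_v^j$ whose difference from $B^j$ is null. Then \eqref{eq:J} determines $\mu_gP_w^g$, and $E=C-\mu P_w$.

Now let $i=b$. Put $K=\ell(R^{g,g})$ and $\Lambda=\ip{B^g}{C^g}-K$. With $P=\mu_gP_w^g$ we have $C=P+\eta_0B$ and $K=\ip BP$. So $\eta_0=\Lambda/\ip BB$, which also determines $P$. Since $P^2$ is scalar,
\begin{equation}\label{eq:legb}
\{R^{j,g},P\}-P^2B^j-PB^jP=\eta_j\{B^{j+g},P\}\qquad(j\ne0).
\end{equation}
The last anticommutator is $2P$ for $j=g$. It is also nonzero for $j\ne g$, since an operator of degree $j+g$ that anticommutes with $P$ is null. So every $\eta_j$ is determined.
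\end{proof}

\begin{lemma}\label{lem:triangle}
Let $\Gamma$ be a three-terminal blob with a two-terminal piece on each leg, and let $B$ be its tensor. Let $Z$ be a set of vertices of degree two, none of them on the leg $i$. Suppose that $R=\sum_{z\in Z}\mu_zF_z$ has a presentation $\mu F_w+E$ on the leg $i$ for generic parameters and generic $\mu_z$. Then generically $E$ is not of the form $\mu'F_{w'}$, where $w'$ is a point on the leg $i$ and the parameters including $w'$ are nondegenerate.
\end{lemma}

\begin{proof}
We may assume that $i=a$ or $i=b$. If $i=a$, the presentation implies
\begin{equation}\label{eq:lega}
R^{g,g}(k)+R^{g,g}(k+g)=\{B^g,C^g\}(k),
\end{equation}
and hence $\Lambda=0$. If $i=b$, the formulas for $C$ and $K$ in the previous proof imply
\[
\Theta:=\ip BC^2-K^2-\ip BB\ip CC=0.
\]
In that case the left side of \eqref{eq:legb} is also proportional to $\{B^{j+g},P\}$, where $P=C-\Lambda B/\ip BB$. These are rational identities in the parameters. So they hold for each $F_z$ separately, for JC parameters, and on displayed networks in which $\rho,a,b$ span a triangle. Attach a leaf $c$ at a vertex $z\in Z$.

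\emph{No 4-cycle with hybrid $a$ or $\rho$ is displayed.} Up to exchanging $a$ with $\rho$ and $b$ with $c$, there are two such 4-cycles. Take a star on $\rho,b,c$, and attach $a$ by edges of weight $1$ at two of its leaves. The table gives the entries at $k=0,g,g'$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{star weights}&a\text{ at}&B^g&C^g&R^{g,g}\\\hline
(\frac12,\frac12,1)&\rho,b&(\frac15,\frac54,\frac25)&(\frac25,1,\frac35)&(\frac12,\frac45,\frac35)\\
(1,\frac12,\frac12)&b,c&(\frac12,\frac54,\frac34)&(\frac12,\frac54,\frac34)&(\frac14,1,\frac12)
\end{array}
\]
The values of $(\ip BB,\ip CC,\ip BC,K)$ are $(9,4,11,5)/100$ and $(1,1,1,2)/16$. In both cases $\Lambda\ne0$ and $\Theta\ne0$.

\emph{No 4-cycle with hybrid $b$ and with $c$ on a reticulation edge is displayed.} By symmetry and \eqref{eq:ret}, we may assume that
\[
R^{j,g}=\xi P_u^gB^j+d_jP_u^{j+g},
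\]
with $d_0=0$ and the other $d_j$ nonzero. This violates \eqref{eq:lega}. It also gives $\Lambda=0$ and $P=\xi P_u^g$. Take $P_u^j=S_j$. For $j\ne g$, the left side of \eqref{eq:legb} has the constant entries $2\xi d_j$. The entries of $\{B^{j+g},P\}$ include $\xi(2\alpha+\alpha'+\alpha'\delta^{\pm1})$, where $\delta$ is the JC weight of $uv$. So the two are not proportional.

\emph{The position of $z$.} Call $\Gamma|_{\{\rho,a\}}$ the \emph{chain}. We claim that $z$ lies in a blob of the chain that contains no exit of $b$. This is clear on the legs $\rho$ and $a$. The leg $b$ is excluded by hypothesis if $i=b$, and by $\Lambda=0$ if $i=a$.

So let $z$ lie in the three-terminal blob. If $z$ is not on the chain, then $bc|\rho a$ is displayed. Lemma \ref{lem:four} with $S=\{\rho,a,b\}$ then gives one of the excluded 4-cycles. If $z$ shares a blob of the chain with an exit of $b$, keep only that exit. Lemma \ref{lem:four} with $S=\{\rho,a\}$ again gives an excluded 4-cycle. This proves the claim.

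Let $B_{z-}$ and $B_{z+}$ be the contributions to $B$ of the exits of $b$ on the $a$ side and on the $\rho$ side of $z$. By the claim,
\[
R^{j,g}=\sum_{z\in Z}\mu_z^g\big(B^j_{z+}X_z^g+X_z^gB^j_{z-}\big)\qquad(j\ne0).
\]
Hence $\Lambda=0$. If $i=b$, this gives $\eta_0=0$, whereas $\eta_0\ne0$ for $\mu'F_{w'}$. This finishes the case $i=b$.

\emph{The case $i=a$.} Here $J=\sum_z\mu_z[X_z,B_{z-}]$, and every $z$ has an exit of $b$ on its $a$ side. By \eqref{eq:J} and Lemma \ref{lem:comm}, we have $J(0)J(j+g)=J(j)J(g)$ for $j\ne g$.

We claim that $B_{z-}$ is the same for all $z\in Z$. Otherwise there are $z_1,z_2\in Z$ and exits $b_1,b_2$ of $b$ in the order $z_1,b_1,z_2,b_2$ from $\rho$ to $a$. Keep only these four, pass to a switching of the chain, and give weight $1$ to the part of its path between $b_1$ and $z_2$. Then $J$ becomes the commutator of two operators, each a combination of two different points. Neither is null, which contradicts Lemma \ref{lem:comm}(1).

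So $J=[C,B_-]$ for one operator $B_-$. Suppose $E=\mu'P_{w'}$. Then $C=\mu P_w+\mu'P_{w'}$ is not null, so each $B_-^j$ is null. By Lemma \ref{lem:comm}, $B_-^j$ is a nonzero multiple of $P_v^j$. Comparing with \eqref{eq:J} shows that the nonzero operator $[P_{w'}^g,P_v^j]$ is a multiple of $[P_w^g,P_v^j]$ whenever $j\ne g$. By Lemma \ref{lem:comm} again, $P_{w'}^g$ is a multiple of $P_w^g$. This contradicts \eqref{eq:pair}.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set of $\theta$ for which some $\theta'$ exists is constructible. If it is not dense there is nothing to prove, so assume that $\theta'$ exists for generic $\theta$.

Order the leaves of $N'$ as in Lemma \ref{lem:order}. We show by induction that $N|_A$ is an expansion of $H=N'|_A$, and that for generic $\theta$ every $\theta'$ agrees with $\theta$ there. For two leaves this holds because $N|_A$ is a two-terminal piece.

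Let $y$ be the next leaf. In $N'$ it is attached at one or two points $w_i$. Let $\kappa_i$ be the edge of $H$ containing $w_i$, or the triangle if that edge is an inner edge. By agreement, the cell spaces other than inner edges have the same evaluations for $\theta$ and $\theta'$. We identify them with their evaluations, using Proposition \ref{prop:indep}. Equation \eqref{eq:exit} becomes
\begin{equation}\label{eq:step}
\sum_z\mu_zF_z=\sum_i\mu_i'F_{w_i}.
\end{equation}
The \emph{pieces of a cell} are the piece replacing it and, for a triangle, the pieces on its legs.

\emph{Step 1: every exit lies in a piece of some $\kappa_i$.} The $\mu_z$ can be rescaled independently, so each $F_z$ lies in $\sum_iE_{\kappa_i}$. This is a rank condition, so we may specialize it. Suppose that $z$ lies in some other piece.

If this piece replaces an edge $e$, pass to a switching of the piece whose path contains $z$. Then $F_z$ is a generic point of $e$. It is not in the span of the two ends of $e$, which contradicts Proposition \ref{prop:indep}.

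If the piece is a merger, then Lemma \ref{lem:merger} contradicts Proposition \ref{prop:ret}.

If the piece is a three-terminal blob, then $F_z$ lies in the sum of two of its leg spaces. By Lemma \ref{lem:four}, the blob displays a triangle with $z$ joined to one of its three edges. For the inner edge this contradicts Proposition \ref{prop:indep}(1). For the other two it contradicts Proposition \ref{prop:ret}, applied to the triangle.

\emph{Step 2: steps of type (T) and ($\Delta$).} All exits now lie in the piece of one edge, and \eqref{eq:step} is an equality of operators on that edge.

In type (T) the operator is null. By Lemma \ref{lem:cut} there is one exit, and it is a cut vertex. The new part of $N$ is a two-terminal piece. Since $\mu_zP_z=\mu_1'P_{w_1}$ for every $g$, the parameters agree.

In type ($\Delta$), the piece and the new part together form a three-leaf network with the tensor of the triangle. This tensor is not null, so the network is a three-terminal blob with two-terminal pieces on its legs. The parameters again agree.

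\emph{Step 3: separating the two terms in type (R).} Let $Z_0$ be the set of exits in a piece belonging to both cells. Let $Z_i$ be the set of remaining exits in the pieces of $\kappa_i$. Let $R_0,R_1,R_2$ be the corresponding parts of the left side of \eqref{eq:step}. Then
\[
R_i=\mu_i'F_{w_i}+T_i,\qquad T_i\in E_{\kappa_1}\cap E_{\kappa_2},\qquad T_1+T_2+R_0=0.
\]

First suppose that neither cell is a leg of the other. We claim that $T_i$ is determined by $R_i$ and is homogeneous of degree one in it. For a triangle this is Lemma \ref{lem:unique}. For an edge, either $T_i=0$ or $T_i=tP_x$ for an end $x$ of the edge. In the latter case $R_i-tP_x$ is null, so $t=\ip{R_i}{R_i}/2\ip{R_i}{P_x}$, where the denominator is nonzero by \eqref{eq:pair}. Rescaling the exits in $Z_1$, $Z_2$, and $Z_0$ independently now gives $T_1=T_2=0$ and $Z_0=\emptyset$.

Next suppose that $\kappa_2$ is a leg of the triangle $\kappa_1$. Then $Z_2=\emptyset$ and $T_1+R_0=\mu_2'F_{w_2}$. By Lemma \ref{lem:triangle}, $Z_0\ne\emptyset$. Rescaling the exits in $Z_1$ shows that $\lambda T_1+R_0$ is null for all $\lambda$. So $T_1$ and $R_0$ are null and orthogonal. By Lemma \ref{lem:cut}, $R_0=\mu_zP_z$ for a single cut vertex $z$.

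Multiply the weights of the two edges at $z$ by the JC weights $\xi$ and $1/\xi$. This does not change $T_1$. It multiplies $P_z(0)$ and $P_z(g)$ by $\xi^{\mp1}$ and $\xi^{\pm1}$, and it fixes the other entries. Orthogonality for all $\xi$ gives
\[
T_1(0)=T_1(g)=0,\qquad T_1(g')P_z(g'')=-T_1(g'')P_z(g').
\]
Since $T_1$ is null, $T_1=0$. In this case we rename $Z_0$ and $R_0$ as $Z_2$ and $R_2$.

\emph{Step 4: finishing type (R).} We now have $R_i=\mu_i'F_{w_i}$ for $i=1,2$. If $\kappa_i$ is an edge, then as in Step 2 the set $Z_i$ is a single cut vertex, with the position and coefficient of $w_i$. The new part of $N$ has two exits, so it is a merger followed by a two-terminal piece. This completes the induction step when both cells are edges. In particular, it proves the theorem when $N'$ is a 4-cycle, since its hybrid is added last to a star.

If $\kappa_i$ is a triangle, take its pieces and join a new leaf to the vertices of $Z_i$ with the coefficients $\mu_z$. For generic parameters this four-leaf network has the tensor of a nondegenerate 4-cycle. By the case just proved, it is an expansion of that 4-cycle with agreeing parameters. So $Z_i$ is again a single vertex, and the blob breaks into the pieces required for an expansion of $N'|_{A\cup y}$. This completes the induction.
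\end{proof}

\begin{cor}\label{cor:class}
The following hold under each of the JC, K2P, and K3P models.
\begin{enumerate}
\item For almost all stochastic parameters on a tree-child network $N$, every tree-child network that gives the same distribution with stochastic parameters equals $N$, up to the choice of the reticulation in each triangle.
\item If $N$ is tree-child and triangle-free, with $n$ leaves and $r$ reticulations, then its parameters are generically identifiable up to gauge, and $\dim V_N=d(2n-3+2r)$.
\item If $N\ne N'$ are as in (2), with the same $r$, then
\[
\dim(V_N\cap V_{N'})<\min(\dim V_N,\dim V_{N'}).
\]
\end{enumerate}
\end{cor}

\begin{proof}
A tree-child network with $r$ reticulations has at least $r+2$ leaves. Apply this to the pieces of a tree-child expansion, completing mergers to three-leaf networks as in Lemma \ref{lem:merger}. Every two-terminal piece is then empty, every merger is a single reticulation, and every three-terminal blob is a triangle. This proves (1).

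For (2), apply Theorem \ref{thm:main} with $N'=N$. There are $2n-3+3r$ edges, and the gauge changes account for one weight at each reticulation.

For (3), the two varieties are irreducible and have the same dimension. If they were equal, a generic point of $V_N$ would come from nondegenerate parameters on $N'$. Then $N$ would be a tree-child expansion of $N'$, so $N=N'$.
\end{proof}

\section{Identifiability at Every Parameter for JC Networks}\label{sec:full}

In this section we replace genericity by positivity. All parameters are stochastic JC parameters.

\begin{defn}
A reticulation of a tree-child network directed away from $\rho$ is \emph{separated} in either of two cases. In the first, neither of its parents is an ancestor of the other. In the second, its parents are joined by a path of tree edges with an interior vertex that meets three tree edges.
\end{defn}

\begin{ex}
A rooted tree-child network is \emph{normal} if the first case always holds. So every reticulation of a normal network with an outgroup is separated, whatever the level. The same is true in every triangle-free level-1 network.
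\end{ex}

\begin{thm}\label{thm:full}
Let $N$ be any network, and let $N'$ be a tree-child network all of whose reticulations are separated. If $q_N(\theta)=q_{N'}(\theta')$ for stochastic JC parameters $\theta$ and $\theta'$, then $N$ is an expansion of $N'$, and $\theta$ and $\theta'$ agree.
\end{thm}

Let $\mathcal K$ be the cone of operators $X$ of degree $g$ that have positive entries and satisfy $X(g')=X(g'')$ and $\ip XX\ge0$. The inequality of arithmetic and geometric means gives $\ip XY\ge0$ on $\mathcal K$, with equality only if $X$ and $Y$ are null and proportional. The next lemma, which is the case of a star, is due to \cite{Brits}. We include a short proof.

\begin{lemma}\label{lem:pos}
For a three-leaf network, \eqref{eq:tri} is nonnegative. It vanishes only for expansions of the star.
\end{lemma}

\begin{proof}
We use induction on the number of reticulations. If there are none, or if a lowest one has two leaves below it, the network is an expansion of the star. Otherwise a lowest reticulation has a single leaf below it. The operator of that leaf is a positive combination of the two operators obtained by deleting an incoming edge. These lie in $\mathcal K$ by induction, so their combination does too.

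If the combination is null, both operators are null and proportional. By induction each comes from a single exit that is a cut vertex. Different cut vertices give non-proportional points, so the two exits coincide.
\end{proof}

Next we describe the insertions inside a merger. Let $k_1,k_2,j$ be the labels on its edges toward $u$ and $v$ and on its outgoing edge $f$. Consider the indicator tensors
\[
\begin{array}{ll}
U_u:\ j=0,\ (k_1,k_2)=(g,0),\qquad & M_u:\ j\notin\{0,g\},\ (k_1,k_2)=(j+g,0),\\
L:\ \ j=g,\ (k_1,k_2)=(0,0), & X_{uv}:\ j\ne0,\ (k_1,k_2)=(g,j),
\end{array}
\]
and define $U_v,M_v,X_{vu}$ symmetrically. This extends the notation of Section \ref{sec:indep}. We have
\begin{equation}\label{eq:Fu}
F_u=U_u+\alpha'X_{uv}+\alpha(L+M_u),
\end{equation}
and similarly for $F_v$. The space $E_f$ contains $L$, $\alpha U_u+\alpha'U_v$, and $\alpha M_u+\alpha'M_v$. So all seven tensors lie in the space $W^+(H)$ obtained from $W(H)$ by adjoining $M_u$ and $X_{uv}$ for each reticulation.

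Summing over switchings shows that for $z$ in the merger, $F_z$ is a nonnegative combination of the seven tensors. By Lemma \ref{lem:merger}, the coefficient of $X_{uv}$ or of $X_{vu}$ is positive.

\begin{lemma}\label{lem:plus}
If all reticulations of $H$ are separated, then evaluation is injective on $W^+(H)$ for all stochastic JC parameters.
\end{lemma}

\begin{proof}
We repeat the induction of Proposition \ref{prop:indep}(2). No triangles occur, and steps of type (T) are unchanged. In a step of type (R), an element of $\ker\pi$ may also contain multiples of the new tensors $M_u$ and $X_{uv}$. Its slice $j\ne0$ is $sX_{uv}+s'X_{vu}$ plus operators on the two edges containing $u$ and $v$. Here $s$ and $s'$ do not depend on $j$, and $s'=-\eta_0\alpha\alpha'$.

It suffices to show that $s=s'=0$. The argument with the operator $V$ then applies as before. At $v$ it gives $\eta_j=0$, and at $u$ it then shows that the coefficient of $M_u$ is zero.

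Choose three leaves of $H_0$ as follows. If $u$ and $v$ are incomparable, take the ends of paths of tree edges below $u$ and below $v$, and then $\rho$. If $u$ is above $v$, take $\rho$, the end of a path of tree edges below $v$, and the end of such a path branching off between $u$ and $v$. Marginalize to these leaves.

The labels $k_1,k_2$ of the first two leaves arrive unchanged at $u$ and $v$. After dividing by the weights of the parts leading to these two leaves, the tensor of $H_0$ is the JC tensor $\Psi(k_1,k_2)$ of $u$, $v$, and the third leaf. Put $p=\Psi(g,0)$, $p'=\Psi(0,g)$, and $\tau=\Psi(g,g')$. Then $0<\tau<\min(p,p')$. The vanishing of slice $j$ says that, for some functions $f_1$ and $f_2$,
\[
\begin{split}
&s\Psi(k_1+g,k_2+j)+s'\Psi(k_1+j,k_2+g)\\
&\qquad=f_1(k_1)\Psi(k_1+j+g,k_2)+f_2(k_2)\Psi(k_1,k_2+j+g).
\end{split}
\]

For $j=g$, divide by $\Psi(k_1,k_2)$. Add the values at $(0,g)$ and $(g',g')$, and subtract those at $(0,g')$ and $(g',g)$. The right side cancels, leaving
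\[
(s+s')(p-\tau)(1/p'-1/\tau)=0.
\]
So $s'=-s$.

For $j=g'$, subtract the equation at $k_1=g'$ from the one at $k_1=g$. Doing this for $k_2=0$ and for $k_2=g''$ gives
\[
2s(p'-\tau)=(f_1(g)-f_1(g'))\,p=(f_1(g)-f_1(g'))\,\tau .
\]
Since $p\neq\tau$ and $p'\ne\tau$, we get $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
We use the same induction as in Theorem \ref{thm:main}. Only steps of types (T) and (R) occur, and no stage contains a triangle. We construct a linear functional $\varphi$ on $W^+(H)$ that vanishes on the right side of \eqref{eq:step} and is nonnegative on each term of the left side.

On the space of a tree edge $e$, put $\varphi=\ip{\,\cdot\,}{Y_e}$. If $e$ contains $w_i$, let $Y_e$ be a positive multiple of $P_{w_i}$. Otherwise let $Y_e$ be a positive combination of the points at the two ends of $e$. By \eqref{eq:pair}, such combinations give arbitrary positive values at the two ends. So we can make the choices consistent and positive at all tree vertices. We remain free to rescale $\varphi$ on each component of the forest.

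At each reticulation put $\varphi(U_u)=\varphi(M_u)=0$. The values on $U_v$, $M_v$, and $L$ are then determined by the component below the reticulation. By \eqref{eq:Fu}, the values on $X_{uv}$ and $X_{vu}$ tend to infinity with $\varphi(F_u)$ and $\varphi(F_v)$. Now rescale the components in the reverse of the order in Lemma \ref{lem:order}, each by a large enough factor. This makes $\varphi(F_z)>0$ for all of the finitely many exits that lie in mergers.

If $z$ lies in the piece of an edge $e$, then $X_z\in\mathcal K$ by Lemma \ref{lem:pos}. So $\varphi(F_z)\ge0$, with equality only if $e$ contains some $w_i$ and $X_z$ is proportional to $P_{w_i}$.

By Lemma \ref{lem:plus} we may apply $\varphi$ to \eqref{eq:step}. The right side gives zero and all $\mu_z$ are positive, so equality holds for every exit. By Lemma \ref{lem:pos}, each exit is the unique cut vertex at the position of some $w_i$. The vectors $F_{w_i}$ are independent, so every $w_i$ occurs, with the right coefficient. The new part of $N$ is therefore a two-terminal piece, or a merger followed by one. This completes the induction.
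\end{proof}

\begin{rmk}
Two-terminal pieces and mergers never change $V_N$. Under JC, replacing a triangle by a three-terminal blob does not change it either, by the remark in Section \ref{sec:indep}. Under the Kimura models we have not determined which blobs can imitate a triangle. We also do not know whether Theorem \ref{thm:full} holds for every triangle-free tree-child network $N'$. It does not extend to networks with triangles if one asks for their orientation, since the JC models of differently oriented triangles overlap \cite{Currie}.
\end{rmk}

\end{document}
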